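\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\borel}[1]{{\mathfrak B}(#1)}
\newcommand*{\dz}[1]{{\EuScript D}(#1)}
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\Le}{\leqslant}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}

\begin{document}
\title[Unbounded quasinormal operators via truncation]
{Unbounded quasinormal operators via bounded truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Jab{\l}o\'nski,
Jung and Stochel which characterizes unbounded quasinormal
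operators by the equalities $C^{*n}C^n=(C^*C)^n$, $n=2,3$,
and by operator moment conditions. The spectral theorem is
applied directly to bounded truncations of $C$. The
equivalence of the two known definitions of quasinormality
is obtained along the way.
\end{abstract}
\maketitle

\section{Introduction}
Quasinormal operators go back to Brown \cite{bro}. His
notion was carried over to closed densely defined operators
by Kaufman \cite{kau}, who required that $CC^*C=C^*CC$, and
by Stochel and Szafraniec \cite{StSz}, who required that
$C$ commute with the spectral measure of its modulus. Embry
\cite[page 63]{Em} proved that a bounded operator $C$ is
quasinormal exactly when $C^{*n}C^n=(C^*C)^n$ for all $n$.
In the bounded case the exponents $2$ and $3$ are enough
(see \cite{uch,Jib} and the historical comments in
\cite{JJS}), and Pietrzycki \cite{Pie} has recently shown
that so are any two distinct exponents greater than $1$.
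Unbounded operators are also considered by Uchiyama in
\cite{uch}, a paper which we know only from later accounts.
The result that concerns us here is due to Jab{\l}o\'nski,
Jung and Stochel \cite[Theorem 3.6]{JJS}. It extends
Embry's theorem, together with its reduction to $n=2,3$, to
all closed densely defined operators. Later work relies on
the proof given there (see e.g., \cite{PS}), and we know of
no shorter one.

The purpose of this note is to simplify that proof (cf.\
Theorem \ref{main}). Both proofs begin with the same short
computation, familiar from the bounded case, which shows
that $C$ commutes with $C^*C$ on the domain of $(C^*C)^3$.
The real work is to get from there to the spectral measure.
In \cite{JJS} the relation is transferred to the resolvent
of $C^*C$ on bounded vectors and extended from a core. It
is then carried to spectral projections by commutation
lemmas for closed operators, which are proved by means of a
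von Neumann algebra and the double commutant theorem. The
converse implication uses the polar decomposition and
results from \cite{StSz} and \cite{ota}. We replace the
first chain by a single observation: if $P$ is the spectral
projection of $C^*C$ corresponding to a bounded interval,
then $CP$ is a \emph{bounded} operator commuting with
$C^*C$, so the spectral theorem applies to it as it stands
(cf.\ Lemma \ref{trunc}). For the converse we compare two
scalar measures (cf.\ Lemma \ref{kauf}). No earlier result
on quasinormal operators is used. The two lemmas also yield
\cite[Theorem 3.1]{JJS} (cf.\ Remark \ref{defs}). In
Section \ref{more}, which is not needed for the main
theorem, we apply the first of them to
\cite[Problem 3.9]{JJS}.

Throughout, $\nbb=\{1,2,\ldots\}$,
$\zbb_+=\nbb\cup\{0\}$, $\rbb_+=[0,\infty)$, and
$\borel{\rbb_+}$ is the family of Borel subsets of
$\rbb_+$. Operators are linear and act in a complex Hilbert
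space $\hh$; the bounded everywhere defined ones form the
algebra $\ogr{\hh}$ with unit $I$. The domain of $A$ is
$\dz{A}$, and $A\subseteq B$ means that $B$ extends $A$.
Products are taken on their natural domains, so
multiplication is associative, and an equality of operators
includes the equality of their domains. We abbreviate
$(C^*)^n$ to $C^{*n}$.

\section{Commutativity}
From now on $C$ is a closed densely defined operator in
$\hh$. Then $C^*$ is densely defined and $R:=C^*C$ is
positive and selfadjoint (cf.\ \cite[Section 4.5]{b-s}).
Let $E$ be the spectral measure of $R$ on $\rbb_+$, and put
\begin{align*}
\mu_f=\is{E(\cdot)f}{f}, \quad f\in\hh, \qquad
P_k=E([0,k]), \quad k\in\nbb.
\end{align*}
As in \cite{StSz,JJS}, $C$ is called \emph{quasinormal} if
it commutes with the spectral measure of $|C|=R^{1/2}$.
Since $|C|$ and $R$ have the same family of spectral
projections, this means that
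\begin{align*}
E(\varDelta)C\subseteq CE(\varDelta), \quad
\varDelta\in\borel{\rbb_+}.
\end{align*}

Besides the ordinary calculus of spectral integrals, we use
two textbook facts. The first is that $C$ and $|C|$ have
the same domain and $\|Cf\|=\||C|f\|$ on it (cf.\
\cite[Lemma 8.1.1]{b-s}), that is,
\begin{align}\label{norm}
\dz{C}=\Big\{f\in\hh\colon \int x\,\D\mu_f<\infty\Big\},
\qquad \|Cf\|^2=\int x\,\D\mu_f, \quad f\in\dz{C}.
\end{align}
The second is a part of the spectral theorem (cf.\
\cite[Theorem 13.33]{Rud} or
\cite[Proposition 5.15]{Sch}):
\begin{align}\label{spec}
\text{if $T\in\ogr{\hh}$ and $TR\subseteq RT$, then
$TE(\varDelta)=E(\varDelta)T$ for all
$\varDelta\in\borel{\rbb_+}$.}
\end{align}

The following lemma is the main point of the note.
Spectral truncation is of course a classical device, and
the ranges of the projections $P_k$ serve in \cite{JJS} to
form a core for $C$. Here we work with the operators $CP_k$
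themselves.

\begin{lem}\label{trunc}
Suppose that $Cf\in\dz{R}$ and $RCf=CRf$ for every
$f\in\dz{R^3}$. Then $C$ is quasinormal.
\end{lem}

\begin{proof}
Set $T_k=CP_k$. By \eqref{norm}, $T_k\in\ogr{\hh}$ with
$\|T_k\|^2\Le k$, and
\begin{align}\label{conv}
\|Cg-T_kg\|^2=\int_{(k,\infty)}x\,\D\mu_g\to 0
\text{ as } k\to\infty, \quad g\in\dz{C}.
\end{align}
If $h\in\dz{R}$, then the hypothesis applied to
$P_kh\in\dz{R^3}$ gives
\begin{align*}
RT_kh=CRP_kh=CP_kRh=T_kRh.
\end{align*}
Hence, by \eqref{spec}, $T_k$ commutes with every
$E(\varDelta)$. If $f\in\dz{C}$, then
$E(\varDelta)f\in\dz{C}$ by \eqref{norm}. Letting
$k\to\infty$ in $E(\varDelta)T_kf=T_kE(\varDelta)f$ and
using \eqref{conv}, we get
$E(\varDelta)Cf=CE(\varDelta)f$.
\end{proof}

The converse holds in a stronger form. The identity
\eqref{meas} below also appears in \cite{JJS0}.

\begin{lem}\label{kauf}
If $C$ is quasinormal, then $RC=CR$.
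\end{lem}

\begin{proof}
For $f\in\dz{C}$, quasinormality and \eqref{norm} give
\begin{align}\label{meas}
\mu_{Cf}(\varDelta)=\|CE(\varDelta)f\|^2
=\int_{\varDelta}x\,\D\mu_f, \quad
\varDelta\in\borel{\rbb_+}.
\end{align}
Consequently,
$\dz{RC}=\{f\in\hh\colon\int x^3\,\D\mu_f<\infty\}$, and by
\eqref{norm} this set is also $\dz{CR}$. For $f$ in this
set and $g\in\dz{C^*}$, we have
\begin{align*}
\is{RCf}{g}=\int x\,\is{E(\D x)Cf}{g}
=\int x\,\is{E(\D x)f}{C^*g}=\is{Rf}{C^*g}=\is{CRf}{g}.
\end{align*}
Since $\dz{C^*}$ is dense, $RCf=CRf$.
\end{proof}

\begin{rem}\label{defs}
The two lemmas show that each of the conditions $CR=RC$
(Kaufman's definition) and $CR\subseteq RC$ is equivalent
to quasinormality. The remaining condition of
\cite[Theorem 3.1]{JJS}, namely
$(I+R)^{-1}C\subseteq C(I+R)^{-1}$, is a restatement of
$CR\subseteq RC$, because $I+R$ maps $\dz{CR}$ onto
$\dz{C}$.
\end{rem}

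\section{The characterization of quasinormality}
We can now prove \cite[Theorem 3.6]{JJS} in full. The
computation in the implication (v)$\Rightarrow$(i) is a
rearrangement of the one in \cite{JJS} (see \cite{Jib} for
bounded operators), and the implications between (ii)--(v)
are routine, as they are there.

\begin{thm}\label{main}
For a closed densely defined operator $C$ in $\hh$, the
following statements are equivalent{\em :}
\begin{enumerate}
\item[(i)] $C$ is quasinormal,
\item[(ii)] $C^{*n}C^n=(C^*C)^n$ for all $n\in\zbb_+$,
\item[(iii)] for some spectral Borel measure $F$ on
$\rbb_+$,
\begin{align}\label{mom}
C^{*n}C^n=\int_{\rbb_+}x^nF(\D x)
\end{align}
holds for all $n\in\zbb_+$,
\item[(iv)] for some spectral Borel measure $F$ on
$\rbb_+$, \eqref{mom} holds for $n=1,2,3$,
\item[(v)] $C^{*n}C^n=(C^*C)^n$ for $n=2,3$.
\end{enumerate}
Moreover, the measure $F$ in {\em (iii)} and {\em (iv)} is
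unique.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) By Lemma \ref{kauf}, $R^nC=CR^n$ for
all $n\in\zbb_+$. The case $n=0$ of (ii) is trivial, and if
$C^{*n}C^n=R^n$, then
\begin{align*}
C^{*(n+1)}C^{n+1}=C^*R^nC=C^*CR^n=R^{n+1}.
\end{align*}

(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v) We
have $R^n=\int x^nE(\D x)$ for all $n\in\zbb_+$, and
\eqref{mom} with $n=1$ forces $F=E$ by the uniqueness part
of the spectral theorem. This proves the three implications
and the ``moreover'' part.

(v)$\Rightarrow$(i) By (v), $C^*RC=R^2$ and
$C^*R^2C=C^*(C^{*2}C^2)C=R^3$. Together with $C^*C=R$, this
shows that for $f\in\dz{R^3}$,
\begin{align*}
C^*(RCf)=R^2f=C^*(CRf), \qquad C^*R(RCf)=R^3f=C^*R(CRf),
\end{align*}
all the expressions being defined. Thus $d:=RCf-CRf$
satisfies $C^*d=0$ and $C^*Rd=0$, and so
\begin{align*}
\|d\|^2=\is{d}{RCf}-\is{d}{CRf}
=\is{C^*Rd}{f}-\is{C^*d}{Rf}=0.
\end{align*}
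By Lemma \ref{trunc}, $C$ is quasinormal.
\end{proof}

\section{More on $\boldsymbol{(C^*C)^n=(C^n)^*C^n}$}
\label{more}
For quasinormal $C$ the inclusion $C^{*n}\subseteq(C^n)^*$
may be strict, and \cite[Problem 3.9]{JJS} asks whether
$(C^n)^*$ can take the place of $C^{*n}$ in the implication
(v)$\Rightarrow$(i). Lemma \ref{trunc} gives an affirmative
answer after one more truncation. We claim no priority for
the answer itself: as far as we recall, this variant is
included in the journal version of \cite{JJS}, which we
have not been able to check.

\begin{pro}
If $C$ is closed, $C^3$ is densely defined and
$(C^n)^*C^n=(C^*C)^n$ for $n=2,3$, then $C$ is quasinormal.
\end{pro}

\begin{proof}
For $n=2,3$, the hypothesis gives
$\dz{R^n}\subseteq\dz{C^n}$ and
\begin{align}\label{form}
\is{C^nh}{C^ng}=\is{R^nh}{g}, \quad h\in\dz{R^n},\;
g\in\dz{C^n}.
\end{align}
Take $f\in\dz{R^3}$ and put $a=\is{R^3f}{f}$. Then
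$g:=Cf\in\dz{C^2}$ and $\|C^2g\|^2=a$. For $h=P_kg$,
\eqref{form} yields $\|C^2h\|=\|Rh\|$ and
\begin{align*}
\|Rh\|^2=\is{R^2h}{g}=\is{C^2h}{C^2g}\Le\|Rh\|\sqrt{a}.
\end{align*}
Hence $\int_{[0,k]}x^2\,\D\mu_g=\|Rh\|^2\Le a$ for all
$k\in\nbb$, which means that $Cf\in\dz{R}$ and
$\|RCf\|^2\Le a$. Since
$Rf\in\dz{R^2}\subseteq\dz{C^2}$, we also have
\begin{align*}
\is{RCf}{CRf}=\is{C^2f}{C^2Rf}\overset{\eqref{form}}{=}a,
\qquad \|CRf\|^2=\is{R^2f}{Rf}=a.
\end{align*}
Therefore $\|RCf-CRf\|^2\Le a-2a+a=0$, and Lemma
\ref{trunc} applies.
\end{proof}

\end{document}
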